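\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\Tm}{\mathcal T_{\min}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Bubble growth in a rotating Hele-Shaw cell.\\
The exact cusp threshold for arbitrary initial shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the rotation rate that protects an arbitrary smooth bubble,
growing without surface tension in a Hele-Shaw cell, against ordinary (3/2)
cusps. It is given by an explicit functional of the initial conformal map.
At or above this rate no such cusp can form, and every star-shaped bubble,
however steep, is analytic for all positive times and approaches a circle
exponentially fast. Below it, arbitrarily small perturbations of the bubble
form a cusp in arbitrarily short time. We deduce the optimal sufficient
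condition for superpositions of modes. We also show that some convex bubbles
form a cusp at every sufficiently large rotation rate.
\end{abstract}

\maketitle

A bubble of air driven into a viscous fluid in a Hele-Shaw cell is a basic
example of unstable interface motion \cite{ST}. Without surface tension the
problem has infinitely many conserved quantities \cite{Richardson} and many
explicit solutions. It is also ill-posed \cite{Tanveer}, and smooth interfaces
may develop cusps in finite time \cite{SB,Howison}. Rotating the cell opposes
the instability while keeping the integrable structure
\cite{EEK,Crowdy,McDonald}. Magdaleno, Rocco and Casademunt \cite{MRC} proved
that fast enough rotation suppresses the cusps of conformal maps with a single
perturbing mode, and found one rate that works for this whole family. They
suggested that a critical rate might exist more generally, and asked how far
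the link they had found between linear stability and cusp formation extends.

As far as we know, these questions have remained open. For rotating cells
there are further exact solutions \cite{Crowdy,McDonald}, well-posedness and
stability results near circles \cite{Escher}, and simulations in which an
injected bubble eventually becomes round \cite{Morrow}. Global results for
large data are available for a fluid under gravity \cite{DGN,AK} and for a
star-shaped viscous drop fed by a source \cite{CJK,Liang}. In those problems
the Rayleigh--Taylor stability condition holds for every smooth shape. For
a bubble in a rotating cell it depends on both the shape and the rotation
rate. We show here that its validity at the initial time is the exact
criterion for protection against ordinary cusps, and that for star-shaped
bubbles it gives global regularity. No symmetry, smallness or finite number
of modes is assumed.

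The bubble occupies a closed Jordan domain $K_t$ of area $A_t$, with boundary
$\Gamma_t$ and outward normal $\nu$. The exterior $D_t$ is filled with a fluid
of viscosity $\mu$ and density $\rho$. The cell has gap $b$ and rotates about
$z=0$ with angular velocity $\Omega$, and the areal injection rate is $Q>0$.
We measure time in units of $1/\Omega^*$, where
$\Omega^*=\rho b^2\Omega^2/12\mu$, and put $q=Q/2\pi\Omega^*$. The equations of
Ref.~\cite{MRC} for the potential $\phi$ and the normal velocity $V$ become
\begin{equation}\label{model}
\Delta\phi=0\ \text{ in }D_t,\qquad
\phi=\tfrac12|z|^2,\quad V=\partial_\nu\phi\ \text{ on }\Gamma_t,\qquad
\phi=q\log|z|+O(1)\ \text{ at }\infty .
\end{equation}
The scaled pressure is $p=\frac12|z|^2-\phi$, extended by zero to $K_t$.
Smooth will mean $C^\infty$.

We describe the interface by the conformal map of $|w|>1$ onto $D_t$,
\begin{equation}\label{map}
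f(w,t)=aw+\sum_{k\ge0}c_kw^{-k},\qquad a>0 .
\end{equation}
The control parameter of Ref.~\cite{MRC} is $P=a(0)^2/q$. We call a map
\emph{regular} if it is univalent in a neighborhood of $|w|\ge1$. A solution
\emph{ends in an ordinary cusp} at $t_c<\infty$ if, as $t\uparrow t_c$, $f$
converges uniformly on $|w|=1$ to a map $f_c$ with the following properties.
It is injective on $|w|\ge1$ and holomorphic near some point of the unit
circle. Near that point its boundary curve is, after a rigid motion and a
real analytic change of parameter,
\begin{equation}\label{cusp}
Z(\xi)=-\xi^2-i\kappa\xi^3+O(\xi^4),\qquad \kappa\in\mathbb R\setminus\{0\}.
\end{equation}
This is the generic singularity of the problem, and the one met in
Ref.~\cite{MRC}. We let the fluid correspond to ${\rm Im}\,\xi>0$. It then
fills an angle $2\pi$ at the tip and lies to the left of the curve, which
forces $\kappa>0$.

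The Rayleigh--Taylor condition, which governs the linear stability of short
waves, is $\partial_\nu p\ge0$. To compute it, let $\Lambda$ multiply the
Fourier mode $w^k$ by $|k|$. Since $\phi\circ f-q\log|w|$ is the bounded
harmonic extension of $|f|^2/2$, on the unit circle we have
\begin{equation}\label{RT}
|f'|\,\partial_\nu p=\T-q,\qquad \T=\re(\bar f\,wf')+\tfrac12\Lambda|f|^2 .
\end{equation}
With $c_{-1}=a$ this reads
$\T=-\sum_{j,k\ge-1}\min(j,k)\,c_j\bar c_kw^{k-j}$, that is,
\begin{equation}\label{T}
\T(w)=a^2+2a\re\sum_{k\ge0}c_kw^{-k-1}
-\sum_{l\ge1}\Big|\sum_{k\ge l}c_kw^{-k}\Big|^2 .
\end{equation}
We write $\Tm$ for the minimum of $\T$ on $|w|=1$ at $t=0$. We also need the
initial moments $M_k=(2\pi i)^{-1}\oint_{\Gamma_0}\bar z\,z^{-k}dz$, $k\ge1$,
when the bubble surrounds the origin. We shall prove three statements about
a smooth initial Jordan curve $\Gamma_0$.

\medskip
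(A) \emph{Let $\Tm\ge q>0$. Along any smooth solution starting from $\Gamma_0$
one has $\T>q$ for $t>0$, and the solution does not end in an ordinary cusp.}

\medskip
(B) \emph{Let $\Tm\ge q>0$, and let $\Gamma_0$ be star-shaped, that is, a smooth
polar graph $|z|=e^{h_0(\theta)}$. Then there is a solution
$|z|=e^{h(\theta,t)}$ for all $t>0$, analytic in $(\theta,t)$, with $p>0$ in
$D_t$, $\max|\partial_\theta h|\le\max|h_0'|$, and $h\to h_0$ uniformly as
$t\to0$. Every smooth solution starting from $\Gamma_0$ coincides with it, and
it is analytic up to $t=0$ if $\Gamma_0$ is analytic. Unless $\Gamma_0$ is a
centered circle, there is a first nonzero moment $M_m$, and as $t\to\infty$
\begin{equation}\label{asym}
f(w,t)=Rw+\overline{M_m}\,R^{m-1}e^{-mt}\,w^{1-m}
+O\big(R^{m}e^{-(m+1)t}\big),\qquad R^2=\frac{A_0}{\pi}+2qt,
\end{equation}
uniformly on $\frac12\le|w|\le2$.}

\medskip
(C) \emph{Let $I\subset[0,\infty)$ be a compact interval with $\Tm<\min I$, and
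let $t_*>0$. Every $C^\infty$ neighborhood of the initial map contains a
regular rational map whose evolution, for every $q\in I$, ends in an ordinary
cusp before time $t_*$.}
\medskip

We start with the conservation law and with local existence. The law is known
\cite{EEK,Crowdy,McDonald}, and we derive the form that we need. An analytic
interface has a Schwarz function $S$, holomorphic near $\Gamma_t$ and equal to
$\bar z$ on it. It splits uniquely as $S=H_t+S_-$, with $H_t$ holomorphic near
$K_t$ and $S_-=A_t/\pi z+O(z^{-2})$ holomorphic near $\overline{D_t}$. On
$\Gamma_t$ one has $\partial_zS=-\bar\nu^2$ and $\partial_tS=2V\bar\nu$. If
$\partial_\tau$ is the derivative along the tangent $i\nu$, it follows that
\[
\partial_tS+\partial_z(zS)=2\bar\nu\big(V-i\partial_\tau\tfrac12|z|^2\big),
\qquad\text{while}\qquad
4\partial_z\phi=2\bar\nu(\partial_\nu\phi-i\partial_\tau\phi).
\]
Hence an analytic family of curves solves Eq.~(\ref{model}) exactly when
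$\partial_tS+\partial_z(zS)$ extends holomorphically to $D_t$ as
$2q/z+O(z^{-2})$. By the uniqueness of the splitting, this means
\begin{equation}\label{law}
H_t(z)=e^{-t}H_0(e^{-t}z),\qquad A_t=A_0+2\pi qt .
\end{equation}
Put $f^*(w)=\overline{f(1/\bar w)}$, so that $S\circ f=f^*$. Let $\Pi$ keep the
nonnegative powers of a Laurent series on $|w|=1$. For regular maps the
problem is then to solve, with $H_t$ given by Eq.~(\ref{law}),
\begin{equation}\label{implicit}
\Pi[f^*-H_t\circ f]=0,\qquad a^2-\sum_kk|c_k|^2=\frac{A_0}{\pi}+2qt .
\end{equation}

Take a regular initial map and $r<1$ close to $1$. Laurent series with
$\sum|d_k|r^{-|k|}<\infty$ form a Banach algebra. In this norm
Eq.~(\ref{implicit}) depends real analytically on $t$, $q$ and $f$, where $f$
has the form (\ref{map}). Its linearization at $t=0$ is
\[
g\mapsto\Big(\Pi[g^*-H_0'(f)g],\ \ \text{mean of }2\re(\bar g\,wf')\Big).
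\]
Approximating $H_0'(f)$ by Laurent polynomials shows that
$g\mapsto\Pi[H_0'(f)g]$ is compact. The linearization is therefore Fredholm of
index zero. If $g$ is in its kernel, then $wf'\,[g^*-S'(f)g]$ is bounded and
holomorphic in $|w|>1$. On the circle it equals $2\re(\bar g\,wf')$, which is
real with mean zero, so it vanishes. Thus $g/wf'$ is imaginary on the circle
and real at infinity, and $g=0$. The implicit function theorem gives a locally
unique solution, analytic in $t$, for small $t$ of either sign.

If $c_k=0$ for $k>N$, then $H_0$ is a polynomial of degree at most $N$.
Restricted to such polynomial maps, Eq.~(\ref{implicit}) consists of $2N+3$
real equations in $2N+3$ unknowns. The Jacobian is injective, hence
invertible, and the solution stays polynomial.

We now turn to the nonlinear dynamics and prove (A). We use the expanding frame
\[
\zeta=e^{-t}z,\qquad E_t=e^{-t}K_t,\qquad \lambda=e^{2t},\qquad
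\tilde p(\zeta,t)=\lambda^{-1}p(e^t\zeta,t).
\]
It plays the role of the freely falling frame used for gravity in
Ref.~\cite{AK}. Outside $E_t$ we have $\Delta\tilde p=2$, and $\partial E_t$
moves with normal velocity $-\sigma$, where $\sigma=\partial_\nu\tilde p$. The
function $\partial_t\tilde p$ is harmonic outside $E_t$. It equals $\sigma^2$ on
$\partial E_t$ and $2qe^{-2t}\log|\zeta|+O(1)$ at infinity, so it is positive.
Along a normal trajectory of $\partial E_t$,
\[
\dot\sigma=\partial_\nu\partial_t\tilde p-\sigma\,\partial_\nu^2\tilde p .
\]
Wherever $\sigma=0$, Hopf's lemma gives $\dot\sigma>0$. By Eq.~(\ref{RT}),
$\sigma\ge0$ initially, so $\sigma>0$ for all $t>0$. This is the first claim of
(A). It shows that the sets $E_t$ shrink strictly. At a point of $K_0$,
$\tilde p$ vanishes until the point leaves $E_t$ and increases afterwards.
Therefore $\tilde p\ge0$ on $K_0$.

Next we integrate the pressure in time, as in the Baiocchi transform for cells
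at rest \cite{EJ,EE}. Let
$U^E(\zeta)=(2\pi)^{-1}\int_E\log|\zeta-\zeta'|\,dA(\zeta')$, so that
$\Delta U^E=\chi_E$. Every smooth solution satisfies
\begin{equation}\label{ident}
p(e^t\zeta,t)=\partial_t\Big[\lambda\big(\tfrac14|\zeta|^2-U^{E_t}\big)\Big]
+{\rm const}(t).
\end{equation}
Indeed, the Laplacian of each side is $2\lambda$ outside $E_t$, zero inside,
and a line density $\lambda\sigma$ on $\partial E_t$, and the difference of the
two sides grows at most logarithmically. Consequently
\begin{equation}\label{u}
u(\zeta,t):=\int_0^tp(e^{t'}\zeta,t')\,dt'=W_t-\lambda U^{E_t}+{\rm const}(t),
\qquad W_t=\tfrac14(\lambda-1)|\zeta|^2+U^{K_0}.
\end{equation}
Under the hypothesis of (A), $u$ is $C^1$, vanishes on $E_t$, is nonnegative on
$K_0$, and has $\Delta u=\lambda$ in ${\rm int}\,K_0\setminus E_t$.

Suppose that the solution ends in an ordinary cusp. The potentials in
Eq.~(\ref{u}) converge locally in $C^1$, so these four properties hold at
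$t_c$, and the tip lies in ${\rm int}\,K_0$. We now use the classical
obstruction to such cusps in obstacle problems \cite{KN,Howison}. On the fluid
side of the tip, $\bar\zeta-4\lambda^{-1}\partial_\zeta u$ is holomorphic, with
boundary values $\bar\zeta$. In the coordinate (\ref{cusp}) it therefore equals
$\overline{Z(\bar\xi)}$. Along $\xi=i\eta$, $\eta>0$, we obtain
\[
\frac{d}{d\eta}u(Z(i\eta))
=\frac\lambda2\re\Big\{\big[\overline{Z(i\eta)}-\overline{Z(-i\eta)}\,\big]
\,iZ'(i\eta)\Big\}=-2\lambda\kappa\eta^4+O(\eta^5).
\]
So $u<0$ just ahead of the tip. This contradiction proves (A).

To prove (B) we construct $u$ first and recover the interface from it. We use
two published results. The first concerns a function $W$ with locally bounded
second derivatives that grows quadratically to $+\infty$, and a number
$\mathfrak m>0$. There is then a $C^1$ function $u\ge0$, with compact zero set
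$E$, such that $\Delta u=\chi_{\{u>0\}}\Delta W$, $\int_E\Delta W=\mathfrak m$
and $u=W-(\mathfrak m/2\pi)\log|\zeta|+O(1)$ at infinity \cite{HM}. The second
concerns a local solution $u\ge0$ of $\Delta u=\lambda\chi_{\{u>0\}}$, with
$\lambda>0$ constant. Its free boundary is an analytic arc near any of its
points at which $\{u=0\}$ has positive lower density \cite{Caffarelli,KN}.

For each $t>0$ we apply the first result with $W=W_t$ and
$\mathfrak m=A_0+2\pi qt$, and call the zero set $E_t$. With
$\varrho=\lambda-1+\chi_{K_0}$ we have
\begin{equation}\label{obst}
u\ge0,\qquad\Delta u=\varrho\,\chi_{\{u>0\}},\qquad
u=\tfrac14(\lambda-1)|\zeta|^2-qt\log|\zeta|+O(1).
\end{equation}
Two comparison rules hold for continuous functions $v\ge0$:
\begin{itemize}
\item[(i)] if $\Delta v\le\varrho$ and $u-v$ is bounded above, then $u\le v$;
\item[(ii)] if $v$ has a zero, $\Delta v\ge\varrho$ on $\{v>0\}$ and $v-u$ is
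bounded above, then $v\le u$.
\end{itemize}
In each case the positive part of the difference is bounded and subharmonic in
the plane, hence constant, and it has a zero. In particular
Eq.~(\ref{obst}) has only one solution with a nonempty zero set.

We first show that $E_t\subset{\rm int}\,K_0$. For $0<q'\le q$, let $p_{q'}$ be
the initial pressure with $q$ replaced by $q'$. The function
$z\cdot\nabla p_{q'}-2p_{q'}$ is harmonic in $D_0$ and equals
$2q'\log|z|+O(1)$ at infinity. On $\Gamma_0$ it equals
$(z\cdot\nu)(\T-q')/|f'|\ge0$. It is therefore positive, which means that
$p_{q'}/|z|^2$ increases along rays. Hence
\begin{equation}\label{pos}
p_{q'}>0\quad\text{in }D_0 .
\end{equation}
Choose $q'=2qt/(\lambda-1)$, which is less than $q$. Rule (ii) gives
$u\ge\frac12(\lambda-1)p_{q'}$, so $u>0$ in $D_0$. Nor can $u$ vanish on
$\Gamma_0$, because $\nabla u=0$ at a zero whereas $\partial_\nu p_{q'}>0$.
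This proves the inclusion. It follows that $e^tE_t$ has area $A_0+2\pi qt$
and, by Liouville's theorem, that $u=W_t-\lambda U^{E_t}+{\rm const}$.

The slope is controlled by comparing $u$ with its rotated and dilated copies,
as is done for drops \cite{CJK,Liang}. Let $L=\max|h_0'|$ and
$\gamma=e^{\alpha+i\alpha'}$ with $\alpha\ge L|\alpha'|$. Then
$\gamma\zeta\in K_0$ implies $\zeta\in K_0$. So
$v(\zeta)=|\gamma|^{-2}u(\gamma\zeta)$ has $\Delta v\le\varrho$, and
$u-v=-qt(1-|\gamma|^{-2})\log|\zeta|+O(1)$ at infinity. Rule (i) yields
\begin{equation}\label{cone}
u(\gamma\zeta,t)\ge|\gamma|^2u(\zeta,t).
\end{equation}
Thus $\gamma^{-1}E_t\subset E_t$ for all these $\gamma$. Since $E_t$ is compact
and has positive area, $K_t:=e^tE_t$ has the form $|z|\le e^{h(\theta,t)}$, where
$h$ has Lipschitz constant at most $L$ in $\theta$. This set has positive
density at every boundary point, and $\varrho=\lambda$ near $E_t$. Hence
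$\Gamma_t$ is an analytic Jordan curve. As $t\to0$ the area of $E_t\subset K_0$
tends to $A_0$. Together with the Lipschitz bound, this gives $h\to h_0$
uniformly.

We must check that these curves move according to Eq.~(\ref{model}). Fix
$t_0>0$. Let $\hat E_t$ and $\hat p$ belong to the local analytic solution
through $\Gamma_{t_0}$, for $t$ on both sides of $t_0$. By Eq.~(\ref{ident}),
\[
\hat u:=u(\zeta,t_0)+\int_{t_0}^t\hat p(e^{t'}\zeta,t')\,dt'
=W_t-\lambda U^{\hat E_t}+{\rm const}(t).
\]
For $t$ near $t_0$ we have $\hat E_t\subset{\rm int}\,K_0$. Then $\hat u$ is
harmonic inside $\hat E_t$ and vanishes near the origin, so it vanishes on
$\hat E_t$. Just outside $\hat E_t$, the function
$\bar\zeta-4\lambda^{-1}\partial_\zeta\hat u$ is the Schwarz function of
$\partial\hat E_t$, which is analytic in $(\zeta,t)$. At distance $d$ from
$\hat E_t$ we therefore have $\hat u=\frac12\lambda d^2+O(d^3)$, uniformly in
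$t$, and $\hat u>0$ in a collar of fixed width. Beyond the collar, $\hat u>0$
for $t$ near $t_0$ by continuity and quadratic growth. So $\hat u$ solves
Eq.~(\ref{obst}), and uniqueness gives $E_t=\hat E_t$. The family $\Gamma_t$ is
thus a solution, analytic in space and time, and $\partial_tu=p(e^t\zeta,t)$.

Both $\varrho/(\lambda-1)$ and $t/(\lambda-1)$ are nonincreasing in $t$. By rule
(i), $u/(\lambda-1)$ is nondecreasing, and so $p\ge2\lambda u/(\lambda-1)>0$ in
the fluid. Conversely, consider any smooth solution starting from $\Gamma_0$.
By the proof of (A) its $\tilde p$ is nondecreasing in time, so it is
nonnegative by Eq.~(\ref{pos}). Its transform (\ref{u}) satisfies the
hypotheses of both (i) and (ii), and hence equals the solution of
Eq.~(\ref{obst}). Taking Laplacians shows that the two bubbles coincide. This
applies in particular to the local analytic solution issuing from an analytic
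$\Gamma_0$.

It remains to derive Eq.~(\ref{asym}). Let $K_0$ lie between centered discs of
radii $r_1$ and $r_2$. When $K_0$ is replaced by such a disc, the solution of
Eq.~(\ref{obst}) is radial. Its zero set is a disc by Eq.~(\ref{cone}), whose
proof did not use $\Tm\ge q$. For large $t$ the value of $\mathfrak m$ fixes its
radius as $e^{-t}(r_j^2+2qt)^{1/2}$. Rule (i) then gives
\[
r_1^2+2qt\le|z|^2\le r_2^2+2qt\quad\text{on }\Gamma_t ,
\]
and the maximum principle shows that $|f/Rw|\to1$ uniformly on $|w|\ge1$.

Inside the bubble, $H_t=\bar z-4\partial_zU^{K_t}$ by the Cauchy--Pompeiu
formula. The vanishing of $\nabla u$ on $E_t$ thus gives Eq.~(\ref{law}), with
$H_0=\sum_{k\ge1}M_kz^{k-1}$ near the origin, even if $\Gamma_0$ is not
analytic. If all $M_k$ vanish, Eq.~(\ref{implicit}) gives centered circles.
Otherwise put $\epsilon=R^{m-2}e^{-mt}$. For large $t$, $H_t$ is holomorphic and
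$O(R\epsilon)$ in $|z|\le6R$. Eq.~(\ref{implicit}) gives
\[
\bar c_k=\frac1{2\pi i}\oint_{|w|=4}H_t(f(w,t))\,w^{-k-1}dw
=O(4^{-k}R\epsilon),\qquad a=R+O(R\epsilon^2).
\]
Inserting these bounds back into the integral, we find
$\bar c_k=M_{k+1}R^ke^{-(k+1)t}+O(4^{-k}R\epsilon^2)$. Summation over $k$ gives
Eq.~(\ref{asym}) and completes the proof of (B).

We now prove (C). It is a familiar idea that weak singularities of the map,
invisible at first, can later dominate the interface \cite{Tanveer}. We shall
place a weak pole of the Schwarz function in the path of the interface and
follow the exact solution up to the cusp.

Truncating the series (\ref{map}), we may assume that the initial map is a
regular polynomial map $F_0$ of some degree $N$, still with $\Tm<\min I$. Let
$F_t$ be its local evolution and $H_t$ the corresponding polynomial. Near the
point where $\T$ is least, $\partial E_t$ advances into the fluid, with a speed
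bounded below for $q\in I$. Fix $\zeta_*\in D_0$ close enough to that point.
For each $q\in I$, $\partial E_t$ first reaches $\zeta_*$ at a time $T<t_*$, and
\[
F_T(w_*)=e^T\zeta_*,\qquad|w_*|=1,\qquad
\sigma_*:=\partial_\nu p(e^T\zeta_*,T)<0 .
\]
Because the crossing is transversal, these quantities depend continuously on
$q$. All neighborhoods and constants below can therefore be chosen uniformly
on $I$.

For small $\delta>0$ we replace $H_t$ by $H_t-\delta^2/(z-e^t\zeta_*)$, which
also obeys Eq.~(\ref{law}), and keep the same area. We look for the map in the
form
\begin{equation}\label{ansatz}
f=F+\frac{\beta}{w-w_-},\qquad w_\pm=e^{\pm y+i\theta},\qquad
\beta=s\,e^{2i\theta}F'(w_+)\sinh^2y .
\end{equation}
Here $F$ is a polynomial map of degree $N$, and $y,\theta,s$ are real. We have
$f^*=F^*+\bar\beta w_+w/(w_+-w)$ and $f'(w_+)=(1-s/4)F'(w_+)$. A regular map of
this form with $y>0$ solves the perturbed Eq.~(\ref{implicit}) if the
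following conditions hold. The area must be correct, and $f^*-H_t\circ f$ must
vanish at infinity. The pole of the Schwarz function must also have the right
position and residue:
\begin{gather}
F(w_+)+\tfrac12s\,e^{i\theta}F'(w_+)\sinh y=e^t\zeta_*,\label{position}\\
s(1-s/4)\,e^{2y}|F'(w_+)|^2\sinh^2y=\delta^2 .\label{residue}
\end{gather}
The conditions on the area and at infinity are the $2N+3$ equations
(\ref{implicit}) for $F$, up to terms of the form $sy^2$ times an analytic
function. To see this, note that the only correction which is not polynomial
in $\beta$, $w_-$ and their conjugates is the area term
$|\beta|^2/(1-|w_-|^2)^2=\frac14s^2e^{2y}|F'(w_+)|^2\sinh^2y$.

Leave Eq.~(\ref{residue}) aside, and regard the other equations as determining
$(F,y,\theta)$ from $(t,s)$. We know their solution on two segments. On
$[0,T]\times\{0\}$ it is $F=F_t$, $w_+=F_t^{-1}(e^t\zeta_*)$. On
$\{T\}\times[0,2]$ it is $F=F_T$, $y=0$, $e^{i\theta}=w_*$. On both segments the
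Jacobian is block triangular. One diagonal block is the invertible Jacobian of
Eq.~(\ref{implicit}), and the other is
$w_+F'(w_+)[(1+s/2)\,dy+i\,d\theta]$. The solution therefore extends
analytically to a neighborhood of the two segments.

Differentiating Eq.~(\ref{position}) at $t=T$ gives
$(1+s/2)\,\partial_ty=\sigma_*/|F_T'(w_*)|<0$. Hence $y/(T-t)$ is analytic and
positive near the segments. Eq.~(\ref{residue}) now takes the scalar form
\begin{equation}\label{scalar}
(T-t)^2G(t,s)=\delta^2,\qquad G(T,s)=\sigma_*^2\,\frac{s(4-s)}{(2+s)^2},
\end{equation}
where $G$ is analytic, $G(t,0)=0$ and $\partial_sG(t,0)>0$. We have
$\partial_sG(T,s)=8\sigma_*^2(1-s)/(2+s)^3$. So for $t$ near $T$, $\partial_sG$
is positive from $s=0$ up to a nondegenerate maximum of $G$ near $s=1$. For
small $\delta$, the smallest positive root $s(t)$ of Eq.~(\ref{scalar}) is
$O(\delta^2)$ while $t$ stays away from $T$. It continues analytically until it
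reaches this maximum, at a time $t_1<T$, and it is continuous on $[0,t_1]$.

This defines $f(w,t)$ for $0\le t\le t_1$. The initial map does not depend on
$q$, since the equations at $t=0$ do not. As $\delta\to0$ it tends to $F_0$ in a
fixed neighborhood of the unit circle, so it is regular for small $\delta$. As
long as $f$ is regular it solves Eq.~(\ref{model}).

The map cannot be regular on all of $[0,t_1]$. If it were, local existence and
uniqueness for Eq.~(\ref{implicit}) would make it analytic in $t$ at $t_1$. Since
$c_k=\beta w_-^{k-1}$ for $k>N$, the same would hold for $w_-$, $\beta$, $F$ and
$s$. Differentiating Eq.~(\ref{scalar}) at $t_1$, where $\partial_sG=0$, would
give $2G=(T-t_1)\partial_tG$. This is impossible, because there $G$ is bounded
below and $T-t_1=O(\delta)$.

Let $t_c\le t_1$ be the first time at which regularity fails. By Hurwitz's
theorem $f(\cdot,t_c)$ is still univalent in $|w|>1$. Hence its divided
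difference, understood as $f'$ on the diagonal, vanishes at some pair of points
of the unit circle:
\begin{equation}\label{dd}
\frac{F(w_1)-F(w_2)}{w_1-w_2}=\frac{\beta}{(w_1-w_-)(w_2-w_-)} .
\end{equation}
We show that this is an ordinary cusp and not a self-contact. The modulus of
the left side is bounded below, while $|\beta|=O(sy^2)$ and
$|w_j-w_-|\ge1-e^{-y}$. So $s$ is bounded below and $|w_j-w_-|=O(y)$.
Eq.~(\ref{residue}) then gives $y=O(\delta)$. Set $w=w_-e^{yx}$, so that the
fluid corresponds to $\re x>1$. Locally uniformly for $x\ne0$,
\[
g(x):=\frac{f(w_-e^{yx},t_c)-F(w_-)}{y\,w_-F'(w_-)}=x+\frac sx+O(\delta).
\]
Since $g'$ has no zero in $\re x>1$, we have $\limsup s\le1$ as $\delta\to0$.
The points $w_j$ correspond to bounded points $x_j$ with $\re x_j=1$, and
Eq.~(\ref{dd}) gives $x_1x_2=s+o(1)$. As $|x_j|\ge1$, it follows that $s$, $x_1$
and $x_2$ all tend to $1$.

Near $x=1$, $g'$ has exactly one zero $x_c$, and $\re x_c\le1$. At points tending
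to $1$ we have $g''\to2$ and $g'''\to-6$. Write $x_{1,2}=x_0\pm i\xi$, with
$\re x_0=1$ and $\xi$ real. The vanishing of the divided difference reads
\[
0=g'(x_0)-\tfrac16g'''(x_0)\xi^2+O(\xi^4)
=(2+o(1))(x_0-x_c)+(1+o(1))\,\xi^2 .
\]
If $\xi\ne0$ this gives $\re x_c>1$, a contradiction. Thus every solution of
Eq.~(\ref{dd}) has $x_1=x_2=x_c$, and $f(\cdot,t_c)$ is injective on $|w|\ge1$
with one critical point on the circle. There $\re(g'''/g'')\to-3$, so
$\kappa\ne0$ in Eq.~(\ref{cusp}). This proves (C).

Let us apply these results to superpositions of modes. For $n\ge2$ and
$0<\varepsilon<1$, consider all smooth initial maps with
\begin{equation}\label{class}
\sum_{k\ge0}\max(k,n-1)\,|c_k|\le\varepsilon a .
\end{equation}
This class contains the single-mode map $aw+\varepsilon a\,w^{1-n}/(n-1)$ of
Ref.~\cite{MRC}. On the unit circle Eq.~(\ref{class}) implies $|f-aw|<a$ and
$|wf'-f|<|wf'+f|$. The latter says that $\re(wf'/f)>0$, so the interface is
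star-shaped. We also have
$(n-1)\min(j,k)\le\max(j,n-1)\max(k,n-1)$, and Eq.~(\ref{T}) gives
\[
\Tm\ge a^2\Big(1-\frac{2\varepsilon+\varepsilon^2}{n-1}\Big),
\]
with equality for the single-mode map. Suppose that $(1+\varepsilon)^2<n$. By
(B), every member of the class has a global solution as soon as
\begin{equation}\label{Pstar}
P\ge P_*=\frac{n-1}{n-(1+\varepsilon)^2}.
\end{equation}
Now apply (C) to the single-mode map with a slightly smaller $\varepsilon$,
which is an interior point of the class. It shows that $P_*$ cannot be lowered,
and that no finite $P$ suffices if $(1+\varepsilon)^2\ge n$. The optimal
condition valid for all $\varepsilon<1$ at once is therefore $P\ge(n-1)/(n-4)$
for $n\ge5$. For $n\le4$ there is none.

For exact single-mode data the weaker condition $P>1$ is enough \cite{MRC}. This
agrees with (C), which asserts that cusp-forming data are dense, and does not
assert that all data form cusps. For $1<P<P_*$ those smooth evolutions are
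destroyed by arbitrarily small perturbations. More generally, the mean of $\T$
is $A_0/\pi\le a^2$, and Eq.~(\ref{T}) shows that $\Tm<a^2$ unless all $c_k$
vanish. So near every shape other than a centered circle there are data with
$P>1$ that form a cusp.

A critical rate need not exist at all. An ellipse $f=a(w+\varepsilon/w)$ has
$\Tm=a^2(1-2\varepsilon-\varepsilon^2)$, which is negative when the axis ratio
exceeds $1+\sqrt2$. We may then take $I=[0,q_0]$ in (C), with any $q_0>0$. This
gives one fixed bubble, analytic, strictly convex and containing the axis of
rotation, that forms a cusp at every sufficiently large rotation rate. The
same holds near a circle with $|c_0|>a/2$.

In summary, for each $q>0$ the $C^\infty$ closure of the set of initial
interfaces that end in an ordinary cusp is exactly the set $\Tm\le q$. This
follows from (A) and (C), the case of equality being reached by a slight
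contraction of the bubble. In physical units, a shape with $\Tm>0$ has the
critical rotation rate
\begin{equation}\label{Omega}
\Omega_c=\Big(\frac{6\mu Q}{\pi\rho b^2\,\Tm}\Big)^{1/2},
\end{equation}
and $\Omega_c=\infty$ if $\Tm\le0$. The scaling anticipated in Ref.~\cite{MRC}
thus holds whenever $\Omega_c$ is finite, with the squared radius replaced by
$\Tm$. The connection with linear stability also holds for every shape,
provided that stability is imposed at each point of the interface. For bubbles
that are not star-shaped, (A) does not exclude self-contact or degenerate
cusps. Deciding from the initial shape when these occur remains an open
problem.

\end{document}
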